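\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\goe}{\textsc{goe}}
\newcommand{\NCd}{NC_2^\delta(n,-n)}
\let\phi=\varphi

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\title[Half-turns and the GOE]{Half-turns and the\\
infinitesimal moments of the GOE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Mingo's theorem that the
infinitesimal moments of the Gaussian orthogonal ensemble (\goe)
count symmetric non-crossing annular pairings. Once all pairs of
neighbours have been erased from a Wick pairing, the pigeonhole
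principle leaves just one possibility at order $1/N$: rotation by
half a turn. No genus formula and no theory of annular
permutations is needed. The same argument gives the infinitesimal
cumulants and the universal rule for a \goe{} and constant
matrices.
\end{abstract}

\maketitle

\section{Introduction}

Free probability describes the leading term in the expected trace
of a product of large random matrices. Its infinitesimal version,
developed by Belinschi and Shlyakhtenko \cite{bs} and by
F\'evrier and Nica \cite{fn}, keeps the next term as well. If
$\tr=N^{-1}\Tr$ and an ensemble $\{X_N\}_N$ satisfies
\[
\E(\tr(X_N^n)) = m_n + N^{-1}m_n' + o(N^{-1}),
\]
then the numbers $m_n'$ are called its \textit{infinitesimal
moments}. For the \goe{} the $m_n$ are the moments of the
semi-circle law, and Johansson \cite{kj} found that the $m_n'$
are those of the signed measure
\begin{equation}\label{eq:measure}
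d\mu'(x)=\frac{\delta_{-2}+\delta_2}{4}
-\frac{dx}{2\pi\sqrt{4-x^2}}\quad\text{on } [-2,2].
\end{equation}

Mingo \cite[Thm.~17]{m} showed that these numbers count planar
diagrams. Namely $m_n'=|\NCd|$, where $\NCd$ is the set of
symmetric non-crossing pairings of an annulus with $n$ points on
each circle. In \cite[\S7]{m} he extended this to a rule for the
mixed moments of a \goe{} and constant matrices. His proof starts
from a sum over pairings and signs, and uses a lemma of \cite{mp}
to express the exponent of $N$ as a number of cycles. This number
is bounded by Euler's formula for a transitive pair of
permutations. The extremal terms are then recognized as annular
diagrams by \cite[Thm.~6.1]{mn}. Finding the shape of these
diagrams, which is needed for the cumulants, is a further step.

There are now other routes. Rahman, Munoz George, and Mingo
\cite{rmm} start from the genus expansion and match the annular
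pairings with ribbon graphs on the projective plane. For Wigner
matrices, Enriquez and M\'enard \cite{em} classified the closed
walks that contribute at order $1/N$, and Gurrola-Viramontes and
Mingo \cite[\S5]{gm} gave a bijection between the non-orientable
ones and annular pairings. C\'ebron and Mingo \cite{cm} obtained
a rule for orthogonally invariant ensembles by integration by
parts on the orthogonal group.

We shall see that for the \goe{} one needs only Wick's formula
and the following observation. A permutation of $2n$ points with
no fixed point has at most $n$ cycles, with equality exactly when
it is an involution. In our setting the fixed points come from
pairs of neighbours, and these can be erased without changing the
order of a term. For what remains, the case of equality has a
single solution, the \textit{half-turn} of Figure \ref{fig:turn}.
So one step gives the bound on the order, the planarity of the
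terms of order $1/N$, and their shape.

\begin{figure}[t]
\begin{tikzpicture}
\draw (0,0) circle (2);
\draw (0,0) circle (0.8);
\foreach \k in {1,...,4}{
  \node at ({180-90*\k}:2.25) {$\k$};
  \node at ({180-90*\k}:0.5) {$\scriptstyle -\k$};
  \draw[very thick] plot[domain=0:1,samples=40,variable=\t]
     ({180-90*\k-180*\t}:{2-1.2*\t});}
\end{tikzpicture}
\caption{\small\label{fig:turn} The half-turn $\omega_4$. The
terms of order $1/N$ are the half-turns with pairs of neighbours
repeatedly inserted, in the same way on both circles.}
\end{figure}

The theorems below are Mingo's, and each of our tools has been
used before. The expansion in Lemma \ref{lem:wick} is standard;
see \cite{gj,m,r}. Erasing neighbours is a familiar way to prove
the semi-circle law \cite[\S2.3]{sp}. For walks it amounts to
removing backtracking, and the half-turn corresponds to the cycle
run twice in the same direction in \cite{em,fs,gm}. The idea that
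an absence of singletons forces a spoke diagram comes from second
order freeness \cite{mp,mss}. What we add is that, taken
together, these devices replace both Euler's formula and the
characterization of annular diagrams in \cite{mn}.

In \S\ref{sec:wick} we fix notation and apply Wick's formula. In
\S\ref{sec:main} we prove the main result, Theorem
\ref{thm:main}. In \S\ref{sec:cumulants} we read off the measure
(\ref{eq:measure}) and the infinitesimal cumulants, and in
\S\ref{sec:rule} the rule for constant matrices.

\section{The mixed moments of a goe random matrix}
\label{sec:wick}

Let $G$ be an $N\times N$ matrix of independent $\mathcal N(0,1)$
random variables. The \goe{} is $X=(x_{ij})=(G+G^t)/\sqrt{2N}$,
so that
\begin{equation}\label{eq:cov}
\E(x_{ij}x_{kl})
=N^{-1}\big(\mathbf 1_{i=l,\,j=k}+\mathbf 1_{i=k,\,j=l}\big).
\end{equation}
Wick's formula says that centred jointly Gaussian variables
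satisfy
\[
\E(\xi_1\cdots\xi_n)=\sum_\pi\prod_{(r,s)\in\pi}\E(\xi_r\xi_s),
\]
where $\pi$ runs over the pairings of $[n]=\{1,\dots,n\}$. For
$n$ odd, the expectations we consider vanish and the sets of
pairings we sum over are empty. In the proofs we may thus take
$n$ to be even.

\begin{notation}
Let $[\pm n]=[n]\cup-[n]$. We use three permutations of this set:
\[
\gamma=(1,2,\dots,n),\qquad \theta=(-n,\dots,-2,-1),\qquad
\Gamma=\gamma\theta .
\]
Products are read from right to left, $\#(\sigma)$ is the number
of cycles of $\sigma$, and a pairing is regarded as an involution
without fixed points. A pairing $\rho$ of $[\pm n]$ is
\textit{symmetric} if $\rho(-r)=-\rho(r)$ and $\rho(r)\neq-r$ for
all $r$. For such a $\rho$ we put
\[
K^\delta(\rho)=\theta\rho\gamma=\theta(\rho\Gamma)\theta^{-1}
\quad\text{and}\quad
d(\rho)=\tfrac12\big(n+2-\#(\rho\Gamma)\big).
\]
The permutation $K^\delta(\rho)$ is the complement used in
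\cite[\S7]{m}.

Given $N\times N$ matrices $A_1,\dots,A_n$, let $A_{-k}=A_k^t$.
The next proof shows that the cycles of $K^\delta(\rho)$ come in
couples $(r_1,\dots,r_l)$, $(-r_l,\dots,-r_1)$. Both members give
the same value of $\tr(A_{r_1}\cdots A_{r_l})$. We write
$\tr_{K^\delta(\rho)}(A_1,\dots,A_n)$ for the product of these
values, one for each couple.
\end{notation}

\begin{lemma}\label{lem:wick}
Each $d(\rho)$ is an integer, and for constant matrices
$A_1,\dots,A_n$ we have
\begin{equation}\label{eq:wick}
\E(\tr(XA_1\cdots XA_n))=\sum_{\rho\text{ symmetric}}
N^{-d(\rho)}\,\tr_{K^\delta(\rho)}(A_1,\dots,A_n).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\Tr(XA_1\cdots XA_n)=\sum_{i:[\pm n]\to[N]}\ \prod_{k=1}^n
x_{i(k),i(-k)}\,(A_k)_{i(-k),i(\gamma k)} .
\]
To take the expectation we choose a pairing of $[n]$ and, for
each of its pairs $(r,s)$, one of the two terms in
(\ref{eq:cov}). Record the first term as $(r,s)(-r,-s)$ and the
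second as $(r,-s)(-r,s)$. Every symmetric $\rho$ arises once. It
has weight $N^{-n/2}$ and imposes $i(r)=i(-\rho(r))$ for all $r$.

Think of $A_k$ as a link with the two ends $-k$ and $\gamma k$.
The map $r\mapsto-\rho(r)$ joins the $2n$ ends in pairs, so the
links form closed chains. The sum over $i$ gives one factor $\Tr$
for each chain, a matrix being transposed when its link is
crossed backwards. Label the forward crossing of $A_k$ by $k$ and
the backward crossing by $-k$. Crossing $r$ starts at the end
$-\theta^{-1}r$ and finishes at the end $\gamma r$, so it is
followed by crossing $\theta\rho\gamma(r)$. Thus the cycles of
$K^\delta(\rho)$ list each chain once in each direction, and
there are $\#(\rho\Gamma)/2$ chains. Normalizing the traces gives
(\ref{eq:wick}).
\end{proof}

\section{Infinitesimal moments and half-turns}
\label{sec:main}

We must find the symmetric pairings with $d(\rho)\leq1$.

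\begin{notation}
Place $1,\dots,n$ clockwise on the outer circle of an annulus and
$-1,\dots,-n$ clockwise on the inner circle. A pair with a point
on each circle is a \textit{through string}. As in \cite{m},
$\NCd$ consists of the symmetric pairings that have a through
string and can be drawn with disjoint arcs in the annulus. We
write $NC_2(n)$ for the pairings of $[n]$ that can be drawn with
disjoint arcs in a disc; $m_n=|NC_2(n)|$ is the $n$th moment of
the semi-circle law \cite{ns}. The \textit{double} of a pairing
$\pi$ of $[n]$ has the pairs $(r,s)$ and $(-r,-s)$ for
$(r,s)\in\pi$.

A \textit{rotation} is a pairing with $\rho(j)=-(j+c)$ for all
$j\in[n]$, where $c$ is a constant and addition is modulo $n$. It
is symmetric exactly when $2c\equiv0$ and $c\not\equiv0$. So
there is one symmetric rotation, given by $c=n/2$. We call it the
\textit{half-turn} $\omega_n$.
\end{notation}

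\begin{definition}
A pair of the form $(r,\Gamma r)$ is \textit{short}. In a
symmetric pairing, the negative of a short pair is a short pair
on the other circle. To \textit{erase} them is to delete both and
renumber the remaining points in order, which gives a symmetric
pairing of $[\pm(n-2)]$. Erasing, in any order, until no short
pair is left produces a \textit{core} of $\rho$. A core may be
empty, and we set $d(\emptyset)=0$.
\end{definition}

For example, from
\[
(1,-7)(4,-8)(7,-1)(8,-4)(2,3)(-2,-3)(5,6)(-5,-6)
\]
we keep the points $\pm1,\pm4,\pm7,\pm8$ and get the core
$\omega_4$.

\begin{lemma}\label{lem:key}
Let $\rho_0$ be a core of $\rho$. Then $d(\rho)=0$ if $\rho_0$ is
empty, $d(\rho)=1$ if $\rho_0$ is a half-turn, and
$d(\rho)\geq2$ otherwise.
\end{lemma}

\begin{proof}
We first check that erasing preserves $d$. If $n=2$ and $\rho$
has a short pair, then $\rho=\Gamma$ and $d(\rho)=0$. If
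$n\geq4$, let $p,r,s,q$ be consecutive points in a cycle of
$\Gamma$, with $(r,s)\in\rho$. Then $\rho\Gamma$ fixes $r$ and
sends $p\mapsto s\mapsto\rho(q)$. After $r$ and $s$ are deleted
from $\rho$ and $\Gamma$, the product sends $p\mapsto\rho(q)$ and
is otherwise the same. So one cycle is lost, and likewise on the
other circle. Hence $n$ and $\#(\rho\Gamma)$ both drop by $2$.

We may thus assume that $\rho=\rho_0\neq\emptyset$. As there is
no short pair, $\rho\Gamma$ fixes none of the $2n$ points. Hence
$\#(\rho\Gamma)\leq n$, that is $d(\rho)\geq1$. Equality holds
exactly when $\rho\Gamma$ is an involution, i.e.\ when
$\rho\Gamma=\Gamma^{-1}\rho$. This equation says that
\begin{equation}\label{eq:slide}
\rho(r)=s\quad\Longrightarrow\quad\rho(\Gamma r)=\Gamma^{-1}s .
\end{equation}
Suppose (\ref{eq:slide}) holds. If a pair had both points on one
circle, then (\ref{eq:slide}) would move them towards each other
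until they were equal or adjacent, and both are impossible. So
$\rho(1)=-(1+c)$ for some $c$, and (\ref{eq:slide}) gives
$\rho(j)=-(j+c)$ for all $j$. Thus $\rho$ is a symmetric
rotation, and $\rho=\omega_n$. Conversely $\omega_n$ satisfies
(\ref{eq:slide}).
\end{proof}

\begin{lemma}\label{lem:draw}
Let $\rho_0$ be a core of $\rho$. Then $\rho$ is the double of an
element of $NC_2(n)$ if and only if $\rho_0$ is empty, and
$\rho\in\NCd$ if and only if $\rho_0$ is a half-turn.
\end{lemma}

\begin{proof}
Through strings are never erased, and a short pair can be removed
from a drawing, or added close to the boundary, without creating
a crossing. So we may assume that $\rho=\rho_0$. The empty
pairing is non-crossing, and a half-turn can be drawn as in
Figure \ref{fig:turn}.

Conversely, take a drawing with disjoint arcs in the disc or the
annulus. An arc with both ends on one circle cuts off a disc,
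whose points are paired among themselves, and an innermost such
arc is a short pair. So our drawing has no such arc. In the disc
it is then empty. In the annulus it consists of disjoint through
strings. These meet the two circles in the same cyclic order, so
$\rho$ is a symmetric rotation.
\end{proof}

Putting the two lemmas together we have
\begin{equation}\label{eq:orders}
\begin{aligned}
d(\rho)&=0 &&\text{if $\rho$ is the double of an element of
  $NC_2(n)$,}\\
d(\rho)&=1 &&\text{if $\rho\in\NCd$,}\\
d(\rho)&\geq2 &&\text{otherwise.}
\end{aligned}
\end{equation}
With $A_1=\dots=A_n=I$ in (\ref{eq:wick}), this proves the main
theorem.

\begin{theorem}[{\cite[Thm.~17]{m}}]\label{thm:main}
For the $N\times N$ \goe{} and every $n\geq1$,
\[
\E(\tr(X^n))=m_n+N^{-1}|\NCd|+O(N^{-2}).
\]
In particular $m_n'=|\NCd|$ when $n$ is even, and $m_n'=0$ when
$n$ is odd.
\end{theorem}

\begin{remark}
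One can also define $\NCd$ without drawings, as the set of
symmetric pairings with a through string and
$\#(\rho\Gamma)=n$. This equation says that $d(\rho)=1$, so by
(\ref{eq:orders}) the two definitions agree.
\end{remark}

\section{Half-pairings and infinitesimal cumulants}
\label{sec:cumulants}

Following \cite{m}, a \textit{half-pairing} of $[n]$ is a
non-crossing partition $\pi$ with a marked block $V$ of even
size, all the unmarked blocks being pairs. The encoding by
subsets in the next proof goes back to \cite{amsw,kms}.

\begin{lemma}\label{lem:half}
Let $n$ be even. The half-pairings of $[n]$ are in bijection with
$\NCd$. For $0\leq j<n/2$, exactly $\binom nj$ of them have $j$
unmarked pairs.
\end{lemma}

\begin{proof}
Consider any partition of $[n]$ into a marked block $V$ and some
pairs. Deleting an unmarked pair of cyclic neighbours does not
affect whether it is non-crossing. If it is non-crossing and has
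an unmarked pair, then it has one made of neighbours: take an
innermost pair on the side away from $V$. So the half-pairings
are those partitions whose unmarked pairs can be erased one after
another. Now double the unmarked pairs and put the half-turn on
$V\cup-V$. By Lemma \ref{lem:draw} this produces each element of
$\NCd$ exactly once.

Each unmarked pair bounds exactly one clockwise interval that
misses $V$. Call the first point of this interval an
\textit{opener}. We claim that each $S\subset[n]$ with
$|S|=j<n/2$ is the set of openers of exactly one half-pairing.
This is clear for $j=0$. Otherwise choose $r\in S$ with
$\gamma r\notin S$. The interval opened by $r$ must end at
$\gamma r$, for if not, $\gamma r$ would be paired inside it and
would be an opener. Delete $r$ and $\gamma r$, and apply
induction to $S\setminus\{r\}$.
\end{proof}

The infinitesimal cumulants $\kappa_n'$ are determined
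recursively by
\begin{equation}\label{eq:cumulants}
m_n'=\sum_{\pi\in NC(n)}\ \sum_{V\in\pi}\kappa'_{|V|}
\prod_{W\in\pi,\,W\neq V}\kappa_{|W|},
\end{equation}
see \cite{fn}. Here $NC(n)$ is the set of non-crossing
partitions, and the $\kappa_n$ are the free cumulants of the
semi-circle law: $\kappa_2=1$ and all others are $0$.

\begin{corollary}[{\cite[\S\S4--5]{m}}]
For $n$ even, $m_n'=\frac12\big(2^n-\binom n{n/2}\big)$ and
$\kappa_n'=1$. For $n$ odd, $m_n'=\kappa_n'=0$. The $m_n'$ are
the moments of (\ref{eq:measure}).
\end{corollary}

\begin{proof}
For $n$ even, Theorem \ref{thm:main} and Lemma \ref{lem:half}
give $m_n'=\sum_{j<n/2}\binom nj$, which is the stated value. It
agrees with (\ref{eq:measure}) because the arcsine law has even
moments $\binom n{n/2}$. If we substitute the stated values of
$\kappa'$ into (\ref{eq:cumulants}), the right hand side counts
the half-pairings of $[n]$, and so equals $m_n'$ for every $n$.
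The solution of (\ref{eq:cumulants}) is unique.
\end{proof}

\section{The rule for constant matrices}
\label{sec:rule}

\begin{notation}\label{not:limits}
For each $N$ let $A_1,\dots,A_n$ be constant $N\times N$
matrices. We assume that $\tr(w)$ converges, to $\phi(w)$ say,
for every word $w$ in these matrices and their transposes. For
words without transposes we also assume that
$N(\tr(w)-\phi(w))$ converges, to $\phi'(w)$ say. In the
arguments of $\phi$ and $\phi'$ we write $a_k$ for $A_k$.

For $\pi\in NC_2(n)$, the Kreweras complement $K(\pi)$ is the
permutation $\pi\gamma$ of $[n]$. Let
$\phi_{K(\pi)}(a_1,\dots,a_n)$ be the product of
$\phi(a_{r_1}\cdots a_{r_l})$ over its cycles $(r_1,\dots,r_l)$.
Let $\partial\phi_{K(\pi)}$ be the sum of the products obtained
by changing $\phi$ to $\phi'$ in one factor. Finally let
$\phi_{K^\delta(\rho)}$ be the limit of $\tr_{K^\delta(\rho)}$.
\end{notation}

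\begin{theorem}[{\cite[\S7]{m}}]\label{thm:rule}
Under the assumptions of Notation \ref{not:limits},
\begin{multline*}
\lim_N N\Big(\E(\tr(XA_1\cdots XA_n))
-\sum_{\pi\in NC_2(n)}\phi_{K(\pi)}(a_1,\dots,a_n)\Big)\\
=\sum_{\pi\in NC_2(n)}\partial\phi_{K(\pi)}(a_1,\dots,a_n)
+\sum_{\rho\in\NCd}\phi_{K^\delta(\rho)}(a_1,\dots,a_n).
\end{multline*}
\end{theorem}

\begin{proof}
Split the sum (\ref{eq:wick}) according to (\ref{eq:orders}).
Every normalized trace in it converges. So the terms with
$d(\rho)\geq2$ are $O(N^{-2})$, and each $\rho\in\NCd$
contributes $N^{-1}\phi_{K^\delta(\rho)}+o(N^{-1})$. If $\rho$ is
the double of $\pi\in NC_2(n)$, then $K^\delta(\rho)$ restricts
to $K(\pi)$ on $[n]$. These cycles give one member of each
couple, and involve no transposes. Multiplying out the factors
$\phi(w)+N^{-1}\phi'(w)+o(N^{-1})$, we find that $\rho$
contributes
$\phi_{K(\pi)}+N^{-1}\partial\phi_{K(\pi)}+o(N^{-1})$.
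\end{proof}

In \cite{m} the sums over $\pi$ run over $NC(n)$, and the terms
carry the semi-circular cumulants $\kappa_\pi(x,\dots,x)$ and
$\kappa_\rho(x,\dots,x)$. These are $1$ for pairings and $0$ for
other partitions, so the two statements are the same.

\section{Concluding remarks}

\begin{remark}
It is also shown in \cite[\S5]{m} that independent \goe{}
matrices $X$ and $Y$ fail to be asymptotically infinitesimally
free. This can be seen from (\ref{eq:wick}) with $n=2$.
Conditioning on $Y$ gives
\[
\E(\tr(XYXY))=\E\big(\tr(Y)^2\big)+N^{-1}\E(\tr(Y^2))
=N^{-1}+3N^{-2}.
\]
So $\phi'(xyxy)=1$, whereas infinitesimal freeness makes $\phi'$
vanish on centred alternating words of even length.
\end{remark}

\begin{remark}
The cycles of $K^\delta(\omega_n)$ are $(j,-(j+n/2))$ for
$j\in[n]$. Hence the half-turn contributes
$\prod_{j=1}^{n/2}\phi(a_j a_{j+n/2}^t)$ to Theorem
\ref{thm:rule}. This is the product that appears, for words of
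even length, in the definition of real infinitesimal freeness in
\cite{cm}.
\end{remark}

\end{document}
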